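\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M_1}
\newcommand{\Lip}{\operatorname{Lip}_b(\mathcal X)}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title[Ergodicity of processes with the e-property]{On ergodicity of Markov processes with the e-property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the criterion of Komorowski, Peszat and Szarek for the existence and uniqueness of an invariant measure of a Markov process on a Polish space. It includes the convergence of the ergodic averages, weak-$^*$ mean ergodicity and the weak law of large numbers. Existence comes from the parallelogram identity, used as in the mean ergodic theorem but before any invariant measure is available. Uniqueness and weak-$^*$ mean ergodicity both come from one variance inequality.
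\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on transition probabilities have been used to prove ergodicity since the work of Doeblin. Lasota and Yorke \cite{LY} developed a version of the method for locally compact spaces, in which the bound concerns only the mass of small balls. In infinite dimensions balls are not compact, and such a bound does not by itself produce an invariant measure. Szarek \cite{Sz} and Lasota and Szarek \cite{LS} showed that it does if the semigroup also has an equicontinuity property, now called the \emph{e-property}.

Komorowski, Peszat and Szarek \cite{KPS} built on this to obtain a criterion for unique ergodicity. They assume the e-property and the existence of a point $z$ such that, from any starting point, the process spends on average a positive fraction of time in each neighborhood of $z$. They conclude that there is exactly one invariant measure, and that the ergodic averages converge to it whenever they are tight. Their proof takes existence from \cite{LS}. It then constructs by induction a Lipschitz function which would violate the e-property if tightness failed on the support of an invariant measure. Finally, it compares two starting points by repeatedly splitting off parts of their laws.

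Other routes have been found since. Kapica, Szarek and \'Sl\k{e}czka \cite{KSS} proved that distinct ergodic measures of a process with the e-property have disjoint supports. With the ergodic decomposition this gives uniqueness, but existence must still be proved separately. The work closest to ours is that of W\k{e}drychowicz and Wi\'snicki \cite[Proposition 3.4 and Remark 3.5]{WW}. They obtain existence by showing that the averages started at $z$ form a weak Cauchy sequence, and then quoting weak sequential completeness of the space of measures. Their proof of the Cauchy property is an iterated decomposition of Lasota--Yorke type, with a hierarchy of times and error terms. For extensions under weaker continuity assumptions, which we do not pursue, see \cite{GLLL,LW}.

In the present paper we prove both general theorems of \cite{KPS} from three short lemmas. For existence we follow the plan of \cite{WW}, but replace the decomposition by a single use of the parallelogram identity (Lemma \ref{cauchy}). The convexity argument is that of G.~Birkhoff \cite{Bir} and F.~Riesz \cite{Ri} for the mean ergodic theorem. Our observation is that it needs no invariant measure: the upper limit of the time averages of $g^2$ can serve as the squared norm of $g$. The lower bound and the e-property then turn convergence in this seminorm into convergence at the point $z$. The passage from there to tightness is classical, and we include its proof (Lemma \ref{tight}). Uniqueness and weak-$^*$ mean ergodicity are read off from one inequality (Lemma \ref{variance}).

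No measures are decomposed or coupled, and neither the pointwise ergodic theorem nor the ergodic decomposition is needed. Beyond basic integration theory, we use three textbook facts about probability measures on a Polish space \cite{Bil}: each of them is inner regular with respect to compact sets; a tight sequence has a weakly convergent subsequence; and bounded Lipschitz functions determine measures and their weak convergence.

\section{Main results}

Let $(\X,\rho)$ be a complete separable metric space, and let $\M$ be the set of its Borel probability measures. The spaces of bounded Borel, bounded continuous and bounded Lipschitz functions are denoted by $B_b(\X)$, $C_b(\X)$ and $\Lip$. We write $\|\cdot\|$ for the supremum norm, $B(z,\delta)$ for an open ball, and $\langle g,\nu\rangle:=\int g\,d\nu$.

As in \cite{KPS}, $(P_t)_{t\ge0}$ is the transition semigroup of a Markov family on $\X$, and is assumed to be Feller and stochastically continuous. Thus, for $g\in C_b(\X)$, we have $P_tg\in C_b(\X)$ and $P_tg\to g$ pointwise as $t\downarrow0$. For such $g$, the function $P_tg(x)$ is continuous in $x$ and right-continuous in $t$, hence jointly measurable. By a monotone class argument, joint measurability extends to $g\in B_b(\X)$. For $T>0$ we may therefore define
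\[
Q^Tg(x):=\frac1T\int_0^TP_tg(x)\,dt=\int_\X g(y)\,Q^T(x,dy),
\qquad
\langle g,Q^T\nu\rangle:=\langle Q^Tg,\nu\rangle .
\]
The operators $Q^T$ preserve $C_b(\X)$, and commute with each other and with every $P_t$. A measure $\mu\in\M$ is \emph{invariant} if $\langle P_tg,\mu\rangle=\langle g,\mu\rangle$ for all $g\in B_b(\X)$ and $t\ge0$. Put
\[
\mathcal T:=\{x\in\X:\ (Q^T(x,\cdot))_{T>0}\text{ is tight}\}.
\]

\begin{definition}
The semigroup has the \emph{e-property} if
\[
\lim_{y\to x}\,\sup_{t\ge0}|P_t\psi(y)-P_t\psi(x)|=0
\qquad\forall x\in\X,\ \psi\in\Lip .
\]
\end{definition}

The main result is Theorem 1 of \cite{KPS}.

\begin{theorem}\label{main}
Let $(P_t)_{t\ge0}$ have the e-property, and suppose that some $z\in\X$ satisfies
\begin{equation}\label{lower}
\liminf_{T\to\infty}Q^T(x,B(z,\delta))>0\qquad\forall x\in\X,\ \delta>0 .
\end{equation}
Then there is exactly one invariant measure $\mu_*\in\M$. For each $\nu\in\M$ supported in $\mathcal T$, the measures $Q^T\nu$ converge weakly to $\mu_*$ as $T\to\infty$.
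\end{theorem}

\begin{remark}
The restriction on $\nu$ cannot be dropped; see the example in \cite[Remark 1]{KPS}. It disappears under the additional assumptions of the next result, which is Theorem 2 of \cite{KPS}.
\end{remark}

\begin{definition}
The semigroup is \emph{weak-$^*$ mean ergodic} if there is $\mu_*\in\M$ to which $Q^T\nu$ converges weakly, as $T\to\infty$, for all $\nu\in\M$.
\end{definition}

\begin{theorem}\label{mean}
Let $(P_t)_{t\ge0}$ have the e-property. Suppose that, for some $z\in\X$,
\begin{equation}\label{lowerbdd}
\inf_{x\in A}\liminf_{T\to\infty}Q^T(x,B(z,\delta))>0
\end{equation}
whenever $A\subset\X$ is bounded and $\delta>0$. Suppose also that to each $x\in\X$ and $\varepsilon>0$ there corresponds a bounded Borel set $D$ with
\begin{equation}\label{bdd}
\liminf_{T\to\infty}Q^T(x,D)>1-\varepsilon .
\end{equation}
Then there is a unique invariant measure $\mu_*$, and the following hold:
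\begin{enumerate}
\item the semigroup is weak-$^*$ mean ergodic, with limit $\mu_*$;
\item if $(Z(t))_{t\ge0}$ is the associated process, with any initial law $\nu\in\M$, and $\psi\in\Lip$, then
\[
\frac1T\int_0^T\psi(Z(t))\,dt\longrightarrow\langle\psi,\mu_*\rangle
\quad\text{in probability as }T\to\infty .
\]
\end{enumerate}
\end{theorem}

In (2) the process is taken to be jointly measurable, so that the integral is defined. The applications in \cite{KPS}, to stochastic evolution equations and to the passive tracer, are deduced from these two theorems and are not repeated here.

\section{Proofs of Theorems \ref{main} and \ref{mean}}

\subsection{Some auxiliary results}

The first lemma is known; see \cite[Corollary 8.6.3]{Bog}, and \cite{HSWZ} for stronger statements. The separated compact sets in its proof also appear in \cite{LS}.

\begin{lemma}\label{tight}
Let $(\nu_n)\subset\M$. If $\langle\psi,\nu_n\rangle$ converges for every $\psi\in\Lip$, then $(\nu_n)$ is tight.
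\end{lemma}

\begin{proof}
Write $K^\varepsilon$ for the open $\varepsilon$-neighborhood of $K$. It suffices to find, for each $\varepsilon>0$, a compact $K$ with $\nu_n(\X\setminus K^\varepsilon)\le\varepsilon$ for all $n$. Indeed, intersecting the closures of these neighborhoods over $\varepsilon=\eta2^{-j}$, $j\ge1$, gives a closed, totally bounded set of $\nu_n$-measure at least $1-\eta$ for all $n$.

Suppose that this fails for some $\varepsilon$. Then each compact $K$ satisfies $\nu_n(\X\setminus K^\varepsilon)>\varepsilon$ for infinitely many $n$, since finitely many exceptions could be removed by enlarging $K$. By inner regularity, we can successively choose $n_1<n_2<\cdots$ and compact sets
\[
K_i\subset\X\setminus(K_1\cup\dots\cup K_{i-1})^\varepsilon
\quad\text{with}\quad\nu_{n_i}(K_i)>\varepsilon .
\]
Fix an integer $k>1/\varepsilon$. For $j=1,\dots,k$, put
\[
A_j:=\bigcup_{i\equiv j\ (\mathrm{mod}\ k)}K_i,
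\qquad
f_j:=\bigl(1-2\dist(\cdot,A_j)/\varepsilon\bigr)^+\in\Lip .
\]
The sets $A_j$ are at least $\varepsilon$ apart, so $f_1+\dots+f_k\le1$. Each sequence $\langle f_j,\nu_n\rangle$ converges and exceeds $\varepsilon$ infinitely often, so its limit is at least $\varepsilon$. Hence $k\varepsilon\le1$, a contradiction.
\end{proof}

From now on, the assumptions of Theorem \ref{main} are in force. For $g\in B_b(\X)$ we have
\begin{equation}\label{shift}
\|Q^TP_tg-Q^Tg\|\le\frac{2t}{T}\|g\|,
\qquad
\|Q^TQ^Sg-Q^Tg\|\le\frac ST\|g\| .
\end{equation}
The first bound holds because $T(Q^TP_tg-Q^Tg)=\int_T^{T+t}P_sg\,ds-\int_0^tP_sg\,ds$. The second is its average over $t\in[0,S]$.

The e-property will be used only in the following form. Given $\psi\in\Lip$ and $\varepsilon>0$, there is a ball $B=B(z,\delta)$ such that
\begin{equation}\label{ball}
|Q^T\psi(y)-Q^T\psi(z)|\le\varepsilon\qquad\forall y\in B,\ T>0 .
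\end{equation}

The next lemma is the main step.

\begin{lemma}\label{cauchy}
For every $\psi\in\Lip$, the limit $c(\psi):=\lim_{T\to\infty}Q^T\psi(z)$ exists.
\end{lemma}

\begin{proof}
Write $\psi_T:=Q^T\psi$, and define
\[
N(g):=\limsup_{R\to\infty}Q^R(g^2)(z),\quad g\in B_b(\X),
\qquad
m:=\limsup_{T\to\infty}N(\psi_T).
\]
Clearly $|N(g)-N(h)|\le\|g^2-h^2\|$. Jensen's inequality $(Q^Ug)^2\le Q^U(g^2)$ and \eqref{shift} show that $N(Q^Ug)\le N(g)$ for all $U>0$.

Given $S,T>0$, take $g:=(\psi_S+\psi_T)/2$. By \eqref{shift}, $\|Q^Ug-\psi_U\|\to0$ as $U\to\infty$. Hence
\begin{equation}\label{min}
m=\limsup_{U\to\infty}N(Q^Ug)\le N(g).
\end{equation}

Fix $\varepsilon>0$ and let $B$ be as in \eqref{ball}. By \eqref{lower}, $\alpha:=\liminf_{R\to\infty}Q^R(z,B)>0$. On $B$ we have
\[
|\psi_S-\psi_T|\ge d_{S,T}:=\bigl(|\psi_S(z)-\psi_T(z)|-2\varepsilon\bigr)^+ .
\]
The parallelogram identity therefore gives, everywhere on $\X$,
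\[
g^2+\tfrac14d_{S,T}^2\one_B\le g^2+\tfrac14(\psi_S-\psi_T)^2=\tfrac12(\psi_S^2+\psi_T^2).
\]
Integrate against $Q^R(z,\cdot)$ and take the upper limit as $R\to\infty$. In view of \eqref{min},
\[
m+\tfrac14\alpha\,d_{S,T}^2\le\tfrac12\bigl(N(\psi_S)+N(\psi_T)\bigr).
\]
As $S,T\to\infty$, the right-hand side has upper limit $m$, so $d_{S,T}\to0$. Thus $\limsup_{S,T\to\infty}|\psi_S(z)-\psi_T(z)|\le2\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

For a fixed $\psi\in\Lip$, we measure the failure of convergence at other points by
\[
w(x):=\limsup_{T\to\infty}|Q^T\psi(x)-c(\psi)| .
\]
Since $Q^T\psi(x)$ is continuous in $T$, the upper limit may be taken over rational $T$. So $w$ is a bounded Borel function. The following computation is the familiar one which shows that a bounded subharmonic function is constant along stationary trajectories.

\begin{lemma}\label{variance}
We have $w\le P_tw$ for all $t\ge0$. Moreover, if $\varepsilon$ and $B$ are as in \eqref{ball}, then
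\begin{equation}\label{var}
Q^T(x,B)\,\bigl[(w(x)-\varepsilon)^+\bigr]^2\le Q^T(w^2)(x)-w^2(x)
\qquad\forall x\in\X,\ T>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shift} and Fatou's lemma,
\[
w(x)=\limsup_{T\to\infty}\bigl|P_t\bigl(Q^T\psi-c(\psi)\bigr)(x)\bigr|\le P_tw(x).
\]
In particular $w\le Q^Tw$. By \eqref{ball}, $w\le\varepsilon$ on $B$. So the left-hand side of \eqref{var} is at most
\begin{align*}
\int_\X(w(y)-w(x))^2\,Q^T(x,dy)
&=Q^T(w^2)(x)-2w(x)Q^Tw(x)+w^2(x)\\
&\le Q^T(w^2)(x)-w^2(x).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Recall the Krylov--Bogoliubov argument: if $T_n\to\infty$ and $Q^{T_n}(x,\cdot)\to\mu$ weakly, then $\mu$ is invariant. Indeed, for $g\in C_b(\X)$, the Feller property and \eqref{shift} give
\[
\langle P_tg-g,\mu\rangle=\lim_{n\to\infty}Q^{T_n}(P_tg-g)(x)=0 .
\]

\emph{Existence.} By Lemmas \ref{cauchy} and \ref{tight}, the sequence $(Q^n(z,\cdot))_{n\ge1}$ is tight. Any weak limit point $\mu_*$ of it is invariant.

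\emph{Uniqueness.} Let $\mu\in\M$ be invariant, and fix $\psi\in\Lip$ and $\varepsilon>0$. The right-hand side of \eqref{var} has $\mu$-integral zero. Hence, for $\mu$-almost every $x$, the left-hand side vanishes for all integers $T\ge1$. By \eqref{lower}, $Q^T(x,B)>0$ for large $T$, so $w\le\varepsilon$ almost everywhere. As $\varepsilon$ was arbitrary, $w=0$ almost everywhere. By dominated convergence,
\begin{equation}\label{identify}
\langle\psi,\mu\rangle=\lim_{T\to\infty}\langle Q^T\psi,\mu\rangle=c(\psi).
\end{equation}
The number $c(\psi)$ does not depend on $\mu$, so $\mu=\mu_*$.

\emph{Convergence.} If $x\in\mathcal T$, then $(Q^T(x,\cdot))_{T>0}$ is tight. All its weak limit points as $T\to\infty$ are invariant, hence equal to $\mu_*$. Thus $Q^Tg(x)\to\langle g,\mu_*\rangle$ for every $g\in C_b(\X)$. If $\nu$ is supported in $\mathcal T$, integration against $\nu$ and dominated convergence show that $Q^T\nu\to\mu_*$ weakly.\qed

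\begin{remark}
The same proof gives the existence theorem of \cite{Sz,LS}, which has a weaker lower bound. Suppose only that \eqref{ball} is available at $z$, and that for each ball $B$ centered at $z$ there are $\nu\in\M$ and $R_n\to\infty$ with $\inf_nQ^{R_n}\nu(B)>0$. In Lemma \ref{cauchy}, choose $B$ first and put $N(g):=\limsup_n\langle g^2,Q^{R_n}\nu\rangle$. The argument is otherwise unchanged, and $Q^T(z,\cdot)$ converges weakly to an invariant measure.
\end{remark}

\subsection{Proof of Theorem \ref{mean}}

Condition \eqref{lowerbdd} implies \eqref{lower}, so all of the above applies. Fix $\psi\in\Lip$. By \eqref{identify}, $c(\psi)=\langle\psi,\mu_*\rangle$. Part (1) will therefore follow, by dominated convergence, once we show that $w$ vanishes everywhere.

We have $w^2\le(P_tw)^2\le P_t(w^2)$. Hence $P_t(w^2)$ increases, as $t\to\infty$, to a bounded function $h$, and $P_th=h$ for all $t$. Also $Q^T(w^2)\to h$ pointwise. So $v:=h-w^2\ge0$ satisfies
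\[
Q^Tv=h-Q^T(w^2)\longrightarrow0\quad\text{pointwise}.
\]

Fix $x\in\X$ and $\varepsilon>0$. Choose $B$ as in \eqref{ball} and $D$ as in \eqref{bdd}. By \eqref{lowerbdd},
\[
\beta:=\inf_{y\in D}\liminf_{T\to\infty}Q^T(y,B)>0 .
\]
Letting $T\to\infty$ in \eqref{var} gives $\beta[(w-\varepsilon)^+]^2\le v$ on $D$. Consequently,
\[
w\le\varepsilon+(v/\beta)^{1/2}+\|w\|\one_{\X\setminus D}\quad\text{on }\X .
\]
Applying $Q^T$ and Jensen's inequality, we obtain
\[
w(x)\le Q^Tw(x)\le\varepsilon+\bigl(Q^Tv(x)/\beta\bigr)^{1/2}+\|w\|\,Q^T(x,\X\setminus D).
\]
In the limit $T\to\infty$ this yields $w(x)\le\varepsilon(1+\|w\|)$. Hence $w(x)=0$, which proves (1).

\subsection*{Proof of the weak law of large numbers}

As in \cite{KPS}, we estimate the second moment. Subtracting a constant, assume that $\langle\psi,\mu_*\rangle=0$. By the Markov property,
\[
V_T:=\mathbb E\Bigl(\frac1T\int_0^T\psi(Z(t))\,dt\Bigr)^2
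=\frac2{T^2}\int_0^T\Bigl\langle P_s\Bigl(\psi\int_0^{T-s}P_u\psi\,du\Bigr),\nu\Bigr\rangle\,ds .
\]
Fix $S>0$ and put $\varphi:=|Q^S\psi|\in C_b(\X)$. The second bound in \eqref{shift} gives
\[
\Bigl|\int_0^{T-s}P_u\psi\,du\Bigr|\le\int_0^{T-s}P_u\varphi\,du+S\|\psi\| .
\]
Since $P_s\int_0^{T-s}P_u\varphi\,du=\int_s^TP_t\varphi\,dt\le TQ^T\varphi$, it follows that
\[
V_T\le2\|\psi\|\,\langle\varphi,Q^T\nu\rangle+\frac{2S}{T}\|\psi\|^2 .
\]
By part (1), $\limsup_{T\to\infty}V_T\le2\|\psi\|\,\langle|Q^S\psi|,\mu_*\rangle$. Again by part (1), $Q^S\psi\to0$ boundedly and pointwise as $S\to\infty$. Hence $V_T\to0$, and (2) follows.\qed

\end{document}
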